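\documentclass{amsart}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\mC}{\mathcal C}
\newcommand{\mZ}{\mathcal Z}
\newcommand{\mF}{\mathcal F}
\newcommand{\mR}{\mathcal R}
\newcommand{\mW}{\mathcal W}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\FPdim}{\mathrm{FPdim}}
\newcommand{\St}{\mathrm{St}}
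\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Exceptional characters in the Drinfeld center and categorification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Palcoux and Ren interpolated the character rings of $\PSL(2,q)$ to fusion rings $\mR_q$, defined for all integers $q\ge2$. We determine their fusion categorifications for every $q\ge4$, in every characteristic and without a pivotal hypothesis. One exists exactly when $q$ is a prime power and the characteristic does not divide $|\PSL(2,q)|$, and it is then $\Rep(\PSL(2,q))$. Among non-prime-powers, only $q=6$ had been treated, under a pivotal hypothesis in positive characteristic. The proof develops a theory of exceptional characters inside the Drinfeld center, based on generalized Frobenius--Schur indicators. The resulting criterion also excludes the open candidates of dimensions $504$ and $1320$. Together with known enumerations, it classifies the non-pointed simple integral complex fusion categories of rank at most $6$, with no further hypothesis, and it strengthens the bounded unitary classification in rank at most $8$ from Grothendieck equivalence to tensor equivalence.
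\end{abstract}
\maketitle

\section{Introduction}

A \emph{fusion ring} is a unital based ring of finite rank, and a \emph{categorification} of it is a fusion category having it as Grothendieck ring \cite{EGNO,ENO05}. Simple integral fusion rings that are not character rings of groups are of particular interest. A complex categorification of one would fail to be weakly group-theoretical, and would settle a question of Etingof, Nikshych and Ostrik \cite[Question~2 and Proposition~9.11]{ENO11}.

Liu, Palcoux and Ren \cite{LPR} found infinitely many such rings. The generic character table of $\PSL(2,q)$ makes sense for every integer $q\ge2$. It defines an integral fusion ring $\mR_q$, which is simple for $q\ge4$. They asked whether $\mR_q$ is categorifiable for some $q$ that is not a prime power \cite[Question~1.1]{LPR}. The first case is $\mR_6=\mF_{210}$. Liu, Palcoux, Ren and Vercleyen \cite{LPRV} excluded it in characteristic zero, using triangular prism equations and a computer certificate, and in positive characteristic assuming a pivotal structure. They left open the non-pivotal case, and proposed $q=10$ as a further test \cite[Question~7.7 and Remark~7.8]{LPRV}. We treat the whole family.

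\begin{theorem}\label{thm:main}
Let $q\ge4$ be an integer and let $\Bbbk$ be an algebraically closed field of any characteristic. The fusion ring $\mR_q$ has a fusion categorification over $\Bbbk$ if and only if $q$ is a prime power and $|\PSL(2,q)|\ne0$ in $\Bbbk$. In that case every fusion categorification is tensor equivalent to $\Rep_\Bbbk(\PSL(2,q))$.
\end{theorem}

The remaining rings $\mR_2$ and $\mR_3$ are the character rings of $S_3$ and $A_4$. The closest earlier result for an infinite family concerns the near-group rings modelled on $\mathbb F_q\rtimes\mathbb F_q^\times$. Etingof, Gelaki and Ostrik showed that their complex categorifiability also forces $q$ to be a prime power \cite[Corollary~7.4]{EGO}. Those rings have many invertible basis elements, whereas $\mR_q$ has only the unit for $q\ge4$.

\subsection*{A general categorification criterion}
The \emph{formal codegree} of a character $\chi$ of a commutative fusion ring is $f_\chi=\sum_X|\chi(X)|^2$, where $X$ runs over the basis. For a finite group these numbers are the orders of the centralizers.

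\begin{definition}\label{def:torus}
Let $n\ge3$ be odd and put $\zeta=e^{2\pi\mathrm i/n}$. A commutative integral fusion ring $\mF$ has an \emph{isolated torus of order $n$} if it has an element $y$ and characters $\chi_1,\dots,\chi_{(n-1)/2}$ with the following properties.
\begin{enumerate}
\item We have $f_{\chi_k}=n$ and $\chi_k(y)=2-\zeta^k-\zeta^{-k}$ for every $k$.
\item Every other character, including $\FPdim$, vanishes at $y$.
\item Apart from $\FPdim$, these other characters have formal codegrees that are integers prime to $n$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:torus}
Let $\mC$ be a complex integral fusion category with no nontrivial invertible object. Suppose that its Grothendieck ring is commutative and has an isolated torus. Then $\mC$ has a fusion subcategory equivalent to $\Rep(G)$ for a nontrivial finite group $G$. In particular, if $\mC$ is simple, then $\mC\simeq\Rep(G)$ with $G$ a nonabelian finite simple group.
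\end{theorem}

The model for the proof is the theory of exceptional characters, as used by Brauer, Suzuki and Wall \cite{BSW} and, for $n=3$, by Feit and Thompson \cite{FT}. There one induces virtual characters of small norm from a subgroup. We have no subgroup, so we induce to the Drinfeld center and move the resulting vectors by $\SL_2(\ZZ)$. The generalized indicators of Ng and Schauenburg \cite{NS} split these vectors into pieces with integer coordinates. Counting norms then produces two simple objects of the center whose dimensions differ by one. A form of Burnside's argument, introduced for braided categories in \cite[\S7]{ENO11}, shows that one of them generates a Tannakian subcategory.

An approach to $\mF_{210}$ through the center was suggested in \cite[Remark~7.8]{LPRV} and \cite{ABDP}, following discussions with Morrison and Etingof. It asks for an analysis of all induction matrices. Here we only need the induction of a few virtual objects.

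\subsection*{Applications and motivation}
A fusion category is \emph{simple} if it has no proper nontrivial fusion subcategory, and \emph{pointed} if all its simple objects are invertible. An integral one is \emph{$1$-Frobenius} if the dimension of each simple object divides $\FPdim(\mC)$.

Alekseyev, Bruns, Dong and Palcoux \cite{ABDP} classified the non-pointed simple integral fusion categories of rank at most $5$. In rank $6$ they obtained the Grothendieck rings under the $1$-Frobenius hypothesis, and identified rings of dimension $1320$ as the obstacle to removing it. The classification \cite[Theorem~1.2]{LPRV} reaches rank $8$ under further hypotheses, up to Grothendieck equivalence. We strengthen both results.

\begin{theorem}\label{thm:class}
Let $\mC$ be a non-pointed simple integral complex fusion category. Suppose that either
\begin{enumerate}
\item $\mC$ has rank at most $6$, or
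\item $\mC$ is unitary and $1$-Frobenius, of rank at most $8$, with $\FPdim(\mC)\le20000$.
\end{enumerate}
Then $\mC$ is tensor equivalent to $\Rep(\PSL(2,q))$ for some $q\in\{4,7,9,11\}$.
\end{theorem}

We also exclude the rank-$9$ ring of dimension $504$ proposed in \cite[Question~1.14]{ABDP} (Corollary~\ref{cor:504}). We have not removed the extra hypotheses in ranks $7$ and $8$, and the general question of \cite{ENO11} remains open.

\subsection*{Organization and verification}
In \S\ref{sec:center} we fix conventions and prove an integrality lemma. In \S\ref{sec:vectors} we construct the exceptional vectors, and in \S\ref{sec:tannakian} we prove Theorem~\ref{thm:torus}. The applications, including positive characteristic, are in \S\ref{sec:app}.

Theorems~\ref{thm:main} and~\ref{thm:torus} use no machine computation. The classification of finite simple groups enters Theorem~\ref{thm:main} only to identify the group when $q$ is a prime power. Theorem~\ref{thm:class} relies on the computer enumerations used in \cite{ABDP,LPRV}.

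\section{The Drinfeld center and indicator conventions}\label{sec:center}

In \S\S\ref{sec:center}--\ref{sec:tannakian}, $\mC$ is a complex integral fusion category with commutative Grothendieck ring $\mF$, and $D=\FPdim(\mC)$. We use the spherical structure whose dimensions $d_X$ are the Frobenius--Perron dimensions. We write $\tau(x)$ for the coefficient of the unit in $x\in\mF$. The bracket $[\,\cdot\,]$ is $1$ if the enclosed statement holds and $0$ otherwise.

\subsection{Modular data and formal codegrees}
Let $\mZ$ be the Drinfeld center of $\mC$, let $F:\mZ\to\mC$ be the forgetful functor, and let $I$ be its adjoint. Give $K_0(\mZ)\otimes\CC$ the Hermitian product for which the simple objects are orthonormal. A vector is \emph{integral} if its coordinates are algebraic integers. It is a \emph{lattice vector} if they lie in $\ZZ$.

Let $S$ be the $S$-matrix of $\mZ$. Put $s=S/D$ and $t=\operatorname{diag}(\theta_U)$, where $\theta_U$ is the twist. These matrices are symmetric and unitary, with cyclotomic entries, and $s^2$ is the duality permutation. The dimension extends linearly, with $\dim v=D\ip{v}{s\one}$. For simple $U,U'$ we use the following standard facts \cite[Chapter~8]{EGNO}:
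\begin{itemize}
\item $d_U$ divides $D$, and $S_{UU'}$ is a sum of $d_Ud_{U'}$ roots of unity;
\item $U\mapsto S_{UU'}/d_{U'}$ is a character of $K_0(\mZ)$, so its values are algebraic integers.
\end{itemize}

By Ostrik's theorem \cite[Theorem~2.13]{Os}, the character $\chi\circ F$ corresponds in this way to a simple object $Z_\chi$, for each character $\chi$ of $\mF$. These objects are distinct, $\dim Z_\chi=D/f_\chi$, and $I(\one)=\sum_\chi Z_\chi$. In particular, the formal codegrees are integers dividing $D$. Since $\tau=\sum_\chi\chi/f_\chi$, adjunction gives
\begin{equation}\label{eq:ostrik}
 sI(x)=\sum_\chi\chi(x)Z_\chi\qquad(x\in\mF).
\end{equation}
The vector $L=I(\one)$ is fixed by $s$ and $t$, and $\dim(tI(x))=D\tau(x)$ \cite[\S2.2]{Os}.

\subsection{Generalized indicators}
For an object $X$ of $\mC$ and $w=(m,i)\in\ZZ^2$, let $I^w(X)$ be the vector whose $U$-coordinate is the generalized Frobenius--Schur indicator $\nu^U_{m,i}(X)$. We use three results of \cite[\S\S2 and~5]{NS}.
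\begin{itemize}
\item[(I1)] For $m\ge1$, $\nu^U_{m,i}(X)$ is the trace of the $i$-th power of an operator of finite order on $\Hom(F(U),X^{\otimes m})$. In particular $I^{(1,0)}=I$.
\item[(I2)] $I^{dw}(X)=I^w(X^{\otimes d})$ for $d\ge1$.
\item[(I3)] The group $\SL_2(\ZZ)$ acts on $K_0(\mZ)\otimes\CC$ so that $gI^w(X)=I^{gw}(X)$. The shear $(m,i)\mapsto(m,i+m)$ acts by $t^{-1}$, and the two quarter-turns act by $s$ and $s^{-1}$.
\end{itemize}
For primitive $w$, (I3) shows that $I^w$ extends linearly to $\mF$.

\begin{lemma}\label{lem:int}
Let $g\in\SL_2(\ZZ)$.
\begin{enumerate}
\item The vector $f_\chi\, gZ_\chi$ is integral for every character $\chi$.
\item If $U,U'$ are simple and $\ip{gU}{U'}$ is an algebraic integer, then it is zero or $gU$ is a scalar multiple of $U'$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:ostrik}, $f_\chi s^{-1}Z_\chi=\sum_X\overline{\chi(X)}I(X)$. Every translate of $I(X)$ has the form $I^{(m,i)}(X)$. It is integral by (I1) if $m>0$, by applying $s^2$ if $m<0$, and by \eqref{eq:ostrik} if $m=0$. This proves (1).

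The Galois conjugates of the matrix of $g$ are unitary, since its entries are cyclotomic. So $|\ip{gU}{U'}|^2$ is an algebraic integer with all conjugates in $[0,1]$, and equals $0$ or $1$.
\end{proof}

The next lemma extends (I1) to virtual objects. It rests on the classical factorization of power series underlying Witt vectors and necklace identities; see \cite{DS}.

\begin{lemma}[Integrality of rotations]\label{lem:witt}
Let $\varphi\in1+T\mF[[T]]$, and define $a_d\in\mF$ by $\sum_{d\ge1}a_dT^d=-T\varphi'/\varphi$. For $w\ne0$ put $K(w)=I^{w/d}(a_d)$, where $d=\gcd(w)$. Then for each $m\ge1$ there are lattice vectors $V_m(\xi)$, indexed by roots of unity and almost all zero, such that
\[
 K(m,i)=\sum_\xi\xi^i\,V_m(\xi)\qquad(i\in\ZZ).
\]
\end{lemma}
\begin{proof}
Working degree by degree, write $\varphi=\prod_{j\ge1}(1-X_jT^j)(1-X'_jT^j)^{-1}$, where $X_j,X'_j$ are classes of objects, possibly zero. Then $a_d=\sum_{j\mid d}j\bigl(X_j^{d/j}-(X'_j)^{d/j}\bigr)$. By (I2),
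\[
 K(m,i)=\sum_{j\mid m}j\,[\,j\mid i\,]\Bigl(I^{(m/j,\,i/j)}(X_j)-I^{(m/j,\,i/j)}(X'_j)\Bigr).
\]
If $E$ is an operator of finite order, then $j\,[\,j\mid i\,]\operatorname{Tr}(E^{i/j})=\sum_\xi\xi^i e(\xi^j)$, where $e(\eta)$ is the multiplicity of the eigenvalue $\eta$ of $E$. Apply this to the operators in (I1).
\end{proof}

\section{Isolated tori and exceptional vectors}\label{sec:vectors}

From now until the end of \S\ref{sec:tannakian}, assume the hypotheses of Theorem~\ref{thm:torus}, with the notation of Definition~\ref{def:torus}.

\begin{example}
Let $T$ be a cyclic subgroup of odd order $n\ge3$ of a finite group $G$. Suppose that $T$ is the centralizer of each of its nonidentity elements and has index two in its normalizer. Then the character ring of $G$ has an isolated torus of order $n$. One takes $y=\operatorname{Ind}_T^G(1-\vartheta)$, with $\vartheta$ a faithful character of $T$.
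\end{example}

\subsection{The torus subspace}
The values $\chi_k(y)$ are real, nonzero and distinct. Hence $\overline{\chi_k}=\chi_k$, and $B_k=Z_{\chi_k}$ is self-dual of dimension $D/n$. Put
\[
 \Lambda=\sum_kB_k,\qquad L_0=\one+\Lambda,\qquad \|L_0\|^2=\tfrac{n+1}2 .
\]
Call a character \emph{remote} if it is neither $\FPdim$ nor one of the $\chi_k$. Let $\mW$ be the span of all $gB_k$ with $g\in\SL_2(\ZZ)$. Since $s^2$ is central and fixes each $B_k$, we have $s=s^{-1}$ on $\mW$.

\begin{lemma}\label{lem:W}
\leavevmode
\begin{enumerate}
\item $D/n\equiv2\pmod n$ and $D/n\ge n+2$.
\item $\mW$ is orthogonal to $Z_\chi$ for every remote $\chi$. Thus $\ip vL=\ip v{L_0}$ for $v\in\mW$.
\item If $v\in\mW$ is a lattice vector, then $D/n$ divides $\dim v$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\sum_\chi1/f_\chi=1$. So the denominator of $\frac1D+\frac{n-1}{2n}$ is prime to $n$, which gives the congruence. This sum is less than $1$, so a remote character exists and the rank is at least $(n+3)/2$. All nontrivial simple objects have dimension at least $2$, so $D\ge2n+3$. This proves (1).

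For (2), the number $\ip{gB_k}{Z_\chi}$ becomes an algebraic integer on multiplication by $n$, and also on multiplication by $f_\chi$, by Lemma~\ref{lem:int}(1). It is therefore an algebraic integer. If it were nonzero, $gB_k$ would be a multiple of $Z_\chi$ by a root of unity. Then $f_\chi sB_k$ would be integral, although its $\one$-coordinate is $f_\chi/n$.

For (3), write $\one=L-\Lambda-\sum_{\chi\text{ remote}}Z_\chi$. By (2), $\dim v=D\ip v{L-s\Lambda}$, and $ns\Lambda$ is integral.
\end{proof}

The \emph{outer part} of a vector is what remains after deleting its coordinates at $\one$ and at the $B_k$.

\begin{lemma}\label{lem:outer}
If $v\in\mW$ is a lattice vector with $\ip v\one=\pm1$, then its outer part has squared norm at least $2$.
\end{lemma}
\begin{proof}
Otherwise the outer part is $0$ or $\pm U$ with $U$ simple. By Lemma~\ref{lem:W}(3), its dimension is $\pm1$ modulo $D/n$, so it is not $0$. Thus $d_U$ is a divisor of $D$ prime to $D/n$, and $d_U\le n<D/n-1$. The congruence forces $d_U=1$. Then $F(U)=\one$, so $U$ occurs in $L$. This contradicts Lemma~\ref{lem:W}(2).
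\end{proof}

\subsection{The exceptional vectors}
Apply Lemma~\ref{lem:witt} to $\varphi=(1-T)^2/(1-(2-y)T+T^2)$. Then $\chi_k(a_d)=2-\zeta^{dk}-\zeta^{-dk}$, and all other characters vanish at $a_d$. Set $K(0,0)=0$. By (I3) and \eqref{eq:ostrik},
\begin{equation}\label{eq:K}
 gK(w)=K(gw),\qquad K(-w)=K(w),\qquad K(0,i)=\sum_k(2-\zeta^{ik}-\zeta^{-ik})B_k .
\end{equation}
All $K(w)$ and $V_m(\xi)$ lie in $\mW$, and $sK(m,i)=K(i,-m)$. For $i,j\not\equiv0\pmod n$, summing roots of unity gives
\begin{equation}\label{eq:gram0}
 \ip{K(0,i)}{K(0,j)}=n\bigl(2+[\,i\equiv\pm j\,]\bigr),\qquad
 \ip{K(0,i)}{\Lambda}=n,\qquad \ip{K(i,0)}{\one}=1 .
\end{equation}
The first formula shows that the $K(0,i)$ have the same span as the $B_k$. Every $w$ can be moved to the form $(0,i)$, and $L$ is invariant. Hence $K(w)=0$ if $w\equiv0\pmod n$, while
\begin{equation}\label{eq:norm}
 \|K(w)\|^2=3n,\qquad \ip{K(w)}{L_0}=n\qquad(w\not\equiv0\bmod n).
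\end{equation}
We write $\mu_n$ for the group of $n$-th roots of unity.

\begin{proposition}[Periodicity]\label{prop:period}
The vector $K(w)$ depends only on $w$ modulo $n$.
\end{proposition}
\begin{proof}
\emph{Step 1: count norms.} Let $m$ be a positive multiple of $n$, and write $V(\xi)=V_m(\xi)$. Fourier inversion and Parseval's identity, applied to \eqref{eq:norm}, give
\[
 \sum_\xi\|V(\xi)\|^2=3(n-1),\qquad \ip{V(\xi)}{L_0}=n[\xi=1]-[\xi\in\mu_n].
\]
Also $\sum_\xi V(\xi)=K(m,0)=0$. For $\xi\ne1$ put $e(\xi)=\|V(\xi)\|^2-[\xi\in\mu_n]$, which is nonnegative. Write $V(1)=2L_0+z$. Then $\ip z{L_0}=-2$ and $\|V(1)\|^2=2n-6+\|z\|^2$, so
\[
 \|z\|^2+\sum_{\xi\ne1}e(\xi)=4 .
\]
The coordinates of $z$ at $\one$ and the $B_k$ contribute at least $2$ to the left side.

Let $c(\xi)=\ip{V(\xi)}\one$. For $\xi\ne1$, Lemma~\ref{lem:outer} gives $e(\xi)\ge2$ if $|c(\xi)|=1$, and clearly $e(\xi)\ge3$ if $|c(\xi)|\ge2$. So at most one $\xi\ne1$ has $c(\xi)\ne0$, and then $c(\xi)=\pm1$ and $z$ has no outer part. In that case $c(1)=\mp1$, which contradicts Lemma~\ref{lem:outer} for $V(1)$. Hence $c(\xi)=0$ for all $\xi$, including $\xi=1$. It follows that $z=-2\cdot\one$ and that all $e(\xi)$ vanish. Therefore
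\begin{equation}\label{eq:step1}
 K(m,i)=2\Lambda-\sum_{1\ne\xi\in\mu_n}\xi^iB_{\kappa(\xi)}
\end{equation}
for some map $\kappa$, depending on $m$. Taking $i=0$ shows that $\kappa$ is two-to-one.

\emph{Step 2: bound the twists.} Let $g$ be the shear $(m,i)\mapsto(m+ni,i)$. On $\mW$ it acts by $st^ns$. Since $2n\Lambda=\sum_{i=1}^{n-1}K(0,i)$, formula \eqref{eq:step1} shows that $g\Lambda$ lies in the span of the $B_k$. So $\ip{g\Lambda}\Lambda=\ip{g\Lambda}L=\|\Lambda\|^2$, and $g\Lambda=\Lambda$. Thus $\theta_U^n=1$ whenever $\ip{s\Lambda}U\ne0$.

Suppose instead that $\ip{s\Lambda}U=0$. Then
\[
 d_U/D=\ip{s\one}U=\ip LU-\sum_{\chi\text{ remote}}\ip{sZ_\chi}U .
\]
The remote codegrees divide $D/n$, so Lemma~\ref{lem:int}(1) gives $n\mid d_U$. Now $\ip{sB_k}U$ becomes an algebraic integer on multiplication by either of the coprime integers $n$ and $D/d_U$. It vanishes by Lemma~\ref{lem:int}(2), because $sB_k$ has a nonzero $\one$-coordinate. We conclude that $t^n$ fixes each $sB_k$, so $g$ fixes each $B_k$.

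\emph{Step 3: compare coefficients.} By Step~2, $K(m,1)=K(0,1)$ whenever $n\mid m$. So the two roots of unity in $\kappa^{-1}(k)$ have sum $\zeta^k+\zeta^{-k}\ne0$, and must be $\zeta^{\pm k}$. Thus $K(m,i)=K(0,i)$ for all $i$ whenever $n\mid m$. Given $w\equiv w'\pmod n$, move $w'$ to the form $(0,i)$ and apply this equality.
\end{proof}

From now on $m$ and $i$ lie in $\ZZ/n$. For $\xi\in\mu_n$ we have lattice vectors
\begin{equation}\label{eq:V}
 V_m(\xi)=\frac1n\sum_{i\in\ZZ/n}\xi^{-i}K(m,i),\qquad\text{with}\quad V_0(1)=2\Lambda,\quad V_0(\zeta^{\pm k})=-B_k .
\end{equation}

\section{Orthogonality and the Tannakian subcategory}\label{sec:tannakian}

\subsection{Orthogonality relations}
We show that the first formula of \eqref{eq:gram0} holds for all the exceptional vectors. We first treat one prime at a time.

\begin{lemma}\label{lem:prime}
If $m\ne0$ has prime-power order in $\ZZ/n$, then $\ip{K(m,i)}{B_k}=2$ for all $i$ and $k$.
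\end{lemma}
\begin{proof}
Let the order of $m$ be a power of $p$, and let $\mathfrak p$ be a prime of $\ZZ[\zeta]$ over $p$. Then $\eta^m\equiv1\pmod{\mathfrak p}$ for all $\eta\in\mu_n$. Since the $V_i(\eta)$ are lattice vectors,
\[
 K(i,-m)=\sum_\eta\eta^{-m}V_i(\eta)\equiv K(i,0)\pmod{\mathfrak p}.
\]
For $\xi\ne1$ we obtain, using \eqref{eq:gram0},
\[
 \frac nD\dim V_m(\xi)=\sum_i\xi^{-i}\ip{K(i,-m)}\one\equiv\sum_{i\ne0}\xi^{-i}=-1\pmod{\mathfrak p}.
\]
In particular $V_m(\xi)\ne0$.

By \eqref{eq:norm}, $\sum_\xi\|V_m(\xi)\|^2=3n$ and $\ip{V_m(\xi)}{L_0}=n[\xi=1]$. Write $V_m(1)=2L_0+z$. Then $\ip z{L_0}=-1$ and $\|V_m(1)\|^2=2n-2+\|z\|^2$. Hence
\begin{equation}\label{eq:excess}
 \bigl(\|z\|^2-1\bigr)+\sum_{\xi\ne1}\bigl(\|V_m(\xi)\|^2-1\bigr)=2,
\end{equation}
and every term is nonnegative.

Suppose that $\xi\ne1$ and that $V_m(\xi)$ involves $\one$. Being orthogonal to $L_0$, it also involves some $B_k$. With Lemma~\ref{lem:outer} this gives $\|V_m(\xi)\|^2\ge4$, contrary to \eqref{eq:excess}. Therefore $\ip{V_m(1)}\one=\ip{K(m,0)}\one=1$, that is, $\ip z\one=-1$.

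By Lemma~\ref{lem:outer}, the outer part of $z$ has squared norm at least $2$, which exhausts \eqref{eq:excess}. So $z$ involves no $B_k$. Each $V_m(\xi)$ with $\xi\ne1$ is a lattice vector of norm one orthogonal to $L_0$, so it involves no $B_k$ either.
\end{proof}

\begin{proposition}\label{prop:gram}
For all nonzero $w,w'\in(\ZZ/n)^2$,
\begin{equation}\label{eq:gram}
 \ip{K(w)}{K(w')}=n\bigl(2+[\,w=\pm w'\,]\bigr).
\end{equation}
Moreover, $\ip{K(m,i)}{B_k}=2$ whenever $m\ne0$.
\end{proposition}
\begin{proof}
Let $\pi$ be a set of primes dividing $n$. Let $A_\pi$ consist of the pairs $(m,i)$ such that all prime factors of the order of $m$ lie in $\pi$. Let $G_\pi$ be the product of the factors of $\SL_2(\ZZ/n)$ belonging to the primes in $\pi$. This group preserves $A_\pi$, and it moves any element of $A_\pi$ to the form $(0,j)$. We prove by induction on $|\pi|$ that
\begin{equation}\tag{$*_\pi$}
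 \ip{K(m,i)}{B_k}=2\qquad\text{for all $(m,i)\in A_\pi$ with $m\ne0$ and all $k$.}
\end{equation}

Statement $(*_\pi)$ implies \eqref{eq:gram} for $w,w'\in A_\pi$. Indeed, move $w'$ to $(0,j)$ and use \eqref{eq:gram0}. For $(m,0)\in A_\pi$ with $m\ne0$, it then follows from \eqref{eq:V} that
\begin{equation}\label{eq:Vgram}
 \ip{V_m(\xi)}{V_m(\xi')}=[\xi=\xi']\bigl(1+2n[\xi=1]\bigr).
\end{equation}
So each $V_m(\xi)$ with $\xi\ne1$ is a simple object up to sign, and the $n$ vectors $V_m(\xi)$ have disjoint supports.

The case $|\pi|=1$ is Lemma~\ref{lem:prime}. Let $\pi=\pi_1\sqcup\pi_2$, with $(*_{\pi_1})$ and $(*_{\pi_2})$ known. We claim that \eqref{eq:gram} holds for $w_1=(m_1,i_1)\in A_{\pi_1}$ and $w_2=(m_2,i_2)\in A_{\pi_2}$. If $m_1$ or $m_2$ is zero, both pairs lie in one of the two sets, and the claim is known. Assume that neither is zero.

An element of $G_{\pi_2}$ moves $(m_2,i)$ to some $(0,j)$ and fixes $(m_1,0)$. Hence $\ip{K(m_1,0)}{K(m_2,i)}=2n$ for all $i$, that is,
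\[
 \ip{K(m_1,0)}{V_{m_2}(\xi_2)}=2n[\xi_2=1].
\]
For $\xi_2\ne1$, the simple object $\pm V_{m_2}(\xi_2)$ is thus absent from $K(m_1,0)=\sum_{\xi_1}V_{m_1}(\xi_1)$. The summands have disjoint supports, so it is absent from each of them. The same holds with the indices exchanged. Therefore $\ip{V_{m_1}(\xi_1)}{V_{m_2}(\xi_2)}=2n[\xi_1=\xi_2=1]$. This gives $\ip{K(w_1)}{K(w_2)}=2n$, as claimed.

Now let $w=(m,i)\in A_\pi$ with $m\ne0$, and let $j\ne0$. Choose $g\in G_{\pi_2}$ with $gw\in A_{\pi_1}$. Since $g(0,j)\in A_{\pi_2}$, the claim gives
\[
 \ip{K(w)}{K(0,j)}=2n=\ip{2\Lambda}{K(0,j)} .
\]
The $K(0,j)$ have the same span as the $B_k$, so $(*_\pi)$ holds. Finally, take for $\pi$ the set of all primes dividing $n$.
\end{proof}

\subsection{Two objects of consecutive dimensions}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Fix $m\in\ZZ/n$ of prime order $p$, and put $x=V_m(1)-V_0(1)=V_m(1)-2\Lambda$. By Proposition~\ref{prop:gram}, \eqref{eq:Vgram} and \eqref{eq:norm}, the lattice vector $x$ involves no $B_k$, and
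\[
 \|x\|^2=(2n+1)-2(n-1)=3,\qquad \ip x\one=n-(n-1)=1 .
\]
So $x=\one\pm Y\pm Z$ for two distinct simple objects $Y,Z$. By Lemma~\ref{lem:W}(2), neither occurs in $L$. By (I3) and \eqref{eq:V}, $tx=x$, so $\theta_Y=\theta_Z=1$.

\emph{Step 1: the dimensions.} For $\xi\ne1$ and any $i$, the vector $V_i(\xi)$ is a simple object up to sign. It is orthogonal to $x$, by Proposition~\ref{prop:gram}. Hence for $U\in\{\one,Y,Z\}$ the coordinate $\ip{K(i,j)}U$ does not depend on $j$. Since $sV_m(\xi)=\frac1n\sum_i\xi^{-i}K(i,-m)$, we obtain
\begin{equation}\label{eq:indep}
 \ip{sV_m(\xi)}U=\ip{sV_0(\xi)}U\qquad(\xi\in\mu_n,\ U\in\{\one,Y,Z\}).
\end{equation}
Take $\xi=1$. The case $U=\one$ says that $\dim x=0$. So we may name the objects in such a way that
\[
 x=\one+Y-Z,\qquad d_Z=d_Y+1 .
\]
Both are self-dual, because $s^2x=x$. The case $U=Y$ gives $S_{YY}=S_{YZ}-d_Y$.

Put $\lambda=S_{YZ}/(d_Yd_Z)$. This real number is an algebraic integer, since $d_Y$ and $d_Z$ are coprime. All its conjugates have absolute value at most $1$, so $\lambda\in\{0,1,-1\}$. We have $S_{YY}=d_Y(\lambda d_Z-1)$ and $|S_{YY}|\le d_Y^2$, so $\lambda\ne-1$.

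\emph{Step 2: exclude $\lambda=0$.} Define a linear form by $\psi(U)=S_{YU}^2/d_U$ on simple objects. Thus $\psi(U)=D\ip{s(Y\otimes Y)}U$. Let $\xi=\zeta^{\pm k}\ne1$, so that $V_0(\xi)=-B_k$. By \eqref{eq:indep} for $U=\one$ and $U=Y$, we have $V_m(\xi)=-U_\xi$ for a simple object with $d_{U_\xi}=d_{B_k}$ and $S_{YU_\xi}=S_{YB_k}$. Hence $\psi(V_m(\xi))=\psi(V_0(\xi))$. As
\[
 K(m,0)=K(m,0)-K(0,0)=x+\sum_{\xi\ne1}\bigl(V_m(\xi)-V_0(\xi)\bigr),
\]
it follows that
\[
 \psi(K(m,0))=d_Y^2+\frac{S_{YY}^2}{d_Y}-\frac{S_{YZ}^2}{d_Z}=(1-\lambda)^2d_Yd_Z .
\]
On the other hand, $\psi(K(m,0))=D\ip{Y\otimes Y}{K(0,m)}$. Therefore
\[
 (1-\lambda)^2\,\frac{d_Yd_Z}D=\sum_kN_{YY}^{B_k}\bigl(2-\zeta^{mk}-\zeta^{-mk}\bigr).
\]
The right side lies in every prime of $\ZZ[\zeta]$ over $p$. If $\lambda=0$, then $d_Yd_Z/D$ is a positive integer divisible by $p$. This is impossible, because $d_Y$ and $d_Z$ are coprime divisors of $D$. So $\lambda=1$ and $S_{YY}=d_Y^2$.

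\emph{Step 3: the subcategory.} Since $\theta_Y=1$, we have $S_{YY}=\sum_UN_{YY}^Ud_U\theta_U$. So every constituent of $Y\otimes Y$ has trivial twist, and $Y$ centralizes itself. The subcategory $\mathcal E$ generated by $Y$ is then symmetric with trivial twist and positive dimensions. It is Tannakian by Deligne's theorem \cite[\S9.9]{EGNO}.

The restriction of $F$ to $\mathcal E$ is a central functor. By \cite[Lemma~3.5]{DMNO}, its image is the category of modules over a connected \'etale algebra in $\mathcal E$. Such an algebra consists of the functions on a coset space, so the image is $\Rep(G)$ for a finite group $G$. Finally $G\ne1$, because $F(Y)$ does not contain the unit.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{The fusion rings \texorpdfstring{$\mR_q$}{Rq} in characteristic zero}\label{sub:zero}
Let $q\ge4$. For even $q$ put $\epsilon=1$, $n=q+1$ and $n'=q-1$. For odd $q$ choose $\epsilon=\pm1$ with $q\equiv\epsilon\pmod4$, and put $n=(q+\epsilon)/2$ and $n'=(q-\epsilon)/2$. In both cases $n\ge3$ is odd and $D=\FPdim(\mR_q)=qn(q-\epsilon)$. With $\zeta_r=e^{2\pi\mathrm i/r}$, the tables of \cite[\S3]{LPR} take the following form.
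\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
 &\FPdim&\text{unipotent}&\chi_k\ \ (1\le k<n/2)&\chi'_l\ \ (1\le l\le n'/2)\\\hline
 1&1&1&1&1\\
 \St&q&0&-\epsilon&\epsilon\\
 P_a\ \ (1\le a<n/2)&q-\epsilon&-\epsilon&-\epsilon(\zeta_n^{ak}+\zeta_n^{-ak})&0\\
 Q_j\ \ (1\le j<n'/2)&q+\epsilon&\epsilon&0&\epsilon(\zeta_{n'}^{jl}+\zeta_{n'}^{-jl})\\
 H_1,H_2\ \ (q\text{ odd})&n&(\epsilon\pm\sqrt{\epsilon q})/2&0&\epsilon(-1)^l\\\hline
 \text{formal codegree}&D&q&n&n'\text{ or }2n'
\end{array}
\]
There is one unipotent character for even $q$, and there are two for odd $q$. We read the indices of $P_a$ and $Q_j$ up to sign, modulo $n$ and $n'$ respectively.

\begin{proof}[Proof of Theorem~\ref{thm:main} in characteristic zero]
Fusion categories in characteristic zero are defined over number fields \cite[\S2]{ENO05}, so we may take $\Bbbk=\CC$. The element $y=1+\epsilon(P_1-\St)$ shows that $\mR_q$ has an isolated torus of order $n$. The ring is simple \cite[Theorem~4.1]{LPR}. By Theorem~\ref{thm:torus}, any categorification is $\Rep(G)$ for a simple group $G$ with the table above.

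At most two nonidentity classes of $G$ have a centralizer of order not prime to $q$, and these centralizers have order exactly $q$. Suppose that distinct primes $r,r'$ divide $q$. An element of order $r$ has a centralizer of order $q$, which contains an element of order $r'$. Elements of orders $r$, $r'$ and $rr'$ then give three such classes, a contradiction. So $q$ is a prime power.

The only pairs of nonisomorphic finite simple groups of equal order are $A_8,\PSL(3,4)$ and certain symplectic and orthogonal groups of rank at least three \cite{KLST}. Hence $G\cong\PSL(2,q)$. The converse is clear.
\end{proof}

\subsection{The fusion rings \texorpdfstring{$\mR_q$}{Rq} in positive characteristic}
Let $\mC$ categorify $\mR=\mR_q$ over $\Bbbk$, of characteristic $p>0$. We will lift $\mC$ to characteristic zero, as is done in \cite[Proposition~7.3]{LPRV} for pivotal categories. The new point is to do so without assuming a pivotal structure.

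There is a canonical tensor isomorphism $\delta:\mathrm{Id}\to(-)^{****}$ \cite{ENO04}. For each simple $X$ choose $a_X:X\to X^{**}$ with $a_X^{**}a_X=\delta_X$, and put $\partial(X)=\operatorname{Tr}(a_X)$. This scalar is nonzero \cite[Proposition~4.8.4]{EGNO}. The $a_X$ induce an involution on each space $\Hom(Z,X\otimes Y)$. If $M_{XY}^Z$ is its trace, then
\begin{equation}\label{eq:partial}
 \partial(X)\partial(Y)=\sum_ZM_{XY}^Z\,\partial(Z).
\end{equation}
For $p=2$ an involution is unipotent, so $M_{XY}^Z=N_{XY}^Z$ in $\Bbbk$.

For $p>2$, regard $M_{XY}^Z$ as the integer given by the difference of the dimensions of the two eigenspaces. Then $|M_{XY}^Z|\le N_{XY}^Z$ and $M_{XY}^Z\equiv N_{XY}^Z\pmod2$. These integers are the structure constants of a ring $\mR^-$, a quotient of the Grothendieck ring of the pivotalization of $\mC$. Replacing $a_X$ by $-a_X$ changes the sign of the basis element $X$. This construction goes back to \cite{ENO05}; see \cite{Gel} for a recent study of non-pivotal categorifications in positive characteristic.

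The ring $\mR^-$ has a duality and an inner product satisfying Frobenius reciprocity, so $\mR^-\otimes\QQ$ is semisimple. The pivotalization is spherical \cite[\S7]{ENO04}, so a self-dual basis element of $\mR$ remains self-dual in $\mR^-$. For $q\equiv3\pmod4$ we choose the signs so that $H_2=H_1^*$.

\begin{lemma}\label{lem:signs}
For $p>2$, the signs can be chosen so that $M_{XY}^Z=N_{XY}^Z$ for all $X,Y,Z$.
\end{lemma}
\begin{proof}
Call a product or a coefficient \emph{unchanged} if it is the same in $\mR^-$ and $\mR$. In both rings,
\begin{equation}\label{eq:square}
 \|XY\|^2=\ip{X^*X}{YY^*}.
\end{equation}
If $XY$ is multiplicity-free in $\mR$, the left side is unchanged. We deduce the following \emph{sign rule}: at each basis element occurring in both $X^*X$ and $YY^*$ in $\mR$, the two coefficients in $\mR^-$ have the same sign and the largest possible absolute value.

Put $P=\sum_aP_a$ and $Q=\sum_jQ_j$. All fusion rules of $\mR$ quoted below follow from the table; see also \cite[\S4]{LPR}. For every $q$,
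\begin{equation}\label{eq:P}
 P_a^2+\epsilon P_{2a}=\St^2-\epsilon\,\St\qquad\text{in }\mR .
\end{equation}
Unless $q\equiv3\pmod4$, all basis elements are self-dual, so $\mR^-$ is commutative.

\emph{Step 1: even $q$.} In $\mR$ we have
\begin{equation}\label{eq:even}
 \St^2=1+\St+P+Q,\qquad Q_j^2-Q_{2j}=\St^2+\St,\qquad \St\,Q_j=\St+P+Q+Q_j,
\end{equation}
and $\St\,P_a$ and $P_aQ_j$ are multiplicity-free. Choose the signs so that $\St^2$ is unchanged. By the sign rule, $P_a^2$ is unchanged. Each basis element other than $\St$ occurs in some $P_a^2$. So $Q_j^2$ is unchanged, except possibly for the even coefficient $c$ of $\St$. Equation \eqref{eq:square} for $\St\,Q_j$ gives $c^2-4=c-2$. Thus $c=2$, and $Q_j^2$ is unchanged.

\emph{Step 2: odd $q$.} Put $h=H_1+H_2$ and $u=H_1-H_2$. In $\mR$ the products $H_i\St$ and $H_iP_a$ are multiplicity-free, $\St^2=1+h+2\St+2P+2Q$, and
\begin{equation}\label{eq:odd}
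\begin{array}{lll}
 H_i^2=1+H_i+\St+Q,& H_1H_2=\St+P&\quad(\epsilon=1),\\[2pt]
 H_1^2=H_2+Q,& H_1H_2=1+P&\quad(\epsilon=-1).
\end{array}
\end{equation}
By the sign rule we can choose signs so that all products $H_iH_j$ are unchanged, with one possible exception: for $\epsilon=1$ we may have $H_1H_2=\sigma\St+P$ with $\sigma=\pm1$. For $\epsilon=-1$ the sign of $\St$ is still free. In both cases $hu=uh=\epsilon u$.

In $\mR$, multiplication by $h$ has exactly two odd eigenvalues, and its other eigenvalues are even integers. Reducing the characteristic polynomial modulo $2$, we see that the $\epsilon$-eigenspace of left multiplication by $h$ on $\mR^-$ has rank at most $2$. It is spanned over $\QQ$ by $u$ and $u^2$, since $\tau(u)=0\ne\tau(u^2)$. For a basis element $X\ne H_1,H_2$, the product $uX$ lies in this eigenspace and $\tau(uX)=0$. Hence
\begin{equation}\label{eq:u}
 uX=\lambda_Xu,\qquad \lambda_X=\ip X{u^*H_1},\qquad \ip{u^*u}{X^2}=2\lambda_X^2 .
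\end{equation}
For $\epsilon=-1$, taking duals shows that $u$ is central. A commutator of self-dual elements is then orthogonal to $u$. It is also a multiple of $u$, because duality changes its sign. So $\mR^-$ is commutative in this case too.

Let $X$ be $\St$ or some $P_a$. By the sign rule, the coefficients of $X^2$ at the constituents of the $H_i^*H_i$ are unchanged. We compare the last equation of \eqref{eq:u} in the two rings.
\begin{itemize}
\item If $\epsilon=1$, then $u^*u=2+h+2(1-\sigma)\St+2Q-2P$ and $\lambda_{P_a}=-1$. For $X=P_a$ the comparison gives $(1-\sigma)+\sum_b\bigl(N_{XX}^{P_b}-M_{XX}^{P_b}\bigr)=0$. So $\sigma=1$ and $P_a^2$ is unchanged. The comparison for $X=\St$ now shows that $\St^2$ is unchanged.
\item If $\epsilon=-1$, then $u^*u=2+2P-h-2Q$ and $\lambda_X$ is unchanged. So the coefficients of $X^2$ at the $H_i$ and the $Q_j$ are unchanged.
\end{itemize}

\emph{Step 3: the last coefficients for $\epsilon=-1$.} It remains to find the coefficients $\alpha\in\{0,\pm2\}$ and $\beta_a\in\{\pm1,\pm3\}$ of $\St$ in $\St^2$ and $P_a^2$. In $\mR$ we have
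\[
 H_1\St=\St+P+Q,\qquad H_iP_a=H_i+\St+P+Q,\qquad \St\,P_a=h+2\St+2P+2Q+P_a .
\]
Let $\mathcal O$ be the ring of Witt vectors of $\overline{\mathbb F}_2$. The rings $\mR\otimes\mathcal O$ and $\mR^-\otimes\mathcal O$ agree modulo $2$, so their local factors correspond. Each $\chi_k$ has odd codegree and therefore gives a factor of rank one. Let $\chi:\mR^-\to\mathcal O$ run over the corresponding characters. The square matrix $(\chi(P_a))$ is invertible modulo $2$, because $\sum_k\chi_k(P_a)\chi_k(P_b)=n[a=b]-2$.

Modulo $2$ we have $\chi(H_i)\equiv\chi(Q_j)\equiv0$ and $\chi(\St)\equiv1$. In particular $\chi(h)\ne-1$, so $\chi(u)=0$. Put $\eta=\chi(H_1)$ and $\rho=\chi(\St)$. The known products give
\[
 \chi(P)=\eta^2-1,\qquad \chi(Q)=\eta^2-\eta,\qquad \rho^2-\alpha\rho+1=4\eta^2 .
\]
As $\rho^2\equiv1\pmod4$, we have $\alpha\ne0$. Choose the sign of $\St$ so that $\alpha=2$. Then $\St^2$ is unchanged and $\rho=1\pm2\eta$.

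Write $H_1\St=\St+\sum_aA_aP_a+\sum_j\pm Q_j$ in $\mR^-$, with $A_a=\pm1$. Applying $\chi$ gives $\sum_a(A_a-1)\chi(P_a)\equiv0\pmod4$. So every $A_a$ equals $1$. Frobenius reciprocity and \eqref{eq:u} now give
\[
 (\St-1-h)P_a=(\beta_a-3)P_a+\sum_{b\ne a}c_bP_b+\sum_jc'_jQ_j,\qquad c'_j=M_{\St P_a}^{Q_j}\pm2,
\]
with integers $c_b$. Also $\chi(\St-1-h)$ is $0$ or $-4\eta$, so it is divisible by $8$. Applying $\chi$ modulo $4$ gives $\beta_a\equiv3\pmod4$, that is, $\beta_a\in\{3,-1\}$.

Let $z$ be the number of coefficients of $\St\,P_a$ that equal $2$ in $\mR$ and $0$ in $\mR^-$. Equation \eqref{eq:square} gives $\beta_a^2-9-4z=2\beta_a-6$, so $4z=(\beta_a-3)(\beta_a+1)=0$. Hence every $c'_j$ is divisible by $4$. Applying $\chi$ modulo $8$ gives $\beta_a=3$. Thus $P_a^2$ is unchanged.

\emph{Step 4: a character with $\chi(\St)=q$.} Let $e\in\mR\otimes\mathcal O$ and $e^-\in\mR^-\otimes\mathcal O$ be the idempotents of the local factors belonging to $\FPdim$. Let $\chi$ be a $2$-adic character of either ring that is congruent to $\FPdim$, and put $\rho=\chi(\St)$. Relation \eqref{eq:P} holds in both rings, so
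\[
 \chi(P_{2a})-(\rho-\epsilon)=-\epsilon\bigl(\chi(P_a)-(\rho-\epsilon)\bigr)\bigl(\chi(P_a)+\rho-\epsilon\bigr).
\]
The last factor has positive valuation, and doubling permutes the indices. It follows that $\chi(P_a)=\rho-\epsilon$ for all $a$.

For even $q$ the same argument gives $\chi(Q_j)=\rho+1$, and \eqref{eq:even} yields $\rho^2=q\rho$. For odd $q$ we have $\chi(u)=0$ and $(\St+\epsilon)^2=h^2$. Thus $(\rho+\epsilon)^2=4\chi(H_1H_2)$, and \eqref{eq:odd} yields $(\rho-q)(\rho-\epsilon)=0$. So $\rho\in\{q,\rho_0\}$, where $\rho_0=0$ for even $q$ and $\rho_0=\epsilon$ for odd $q$.

In $\mR$, only $\FPdim$ takes the value $q$ at $\St$. Hence $\tau((\St-\rho_0)e)=(q-\rho_0)/D$, which is a $2$-adic unit. Reducing modulo $2$ shows that $(\St-\rho_0)e^-\ne0$. So some character of $\mR^-$ takes the value $q$ at $\St$.

\emph{Step 5: conclusion.} Let $v$ be a $q$-eigenvector of $\St$ on $\mR^-\otimes\CC$. The fusion matrix of $\St$ in $\mR$ is irreducible, with Perron--Frobenius eigenvalue $q$, and it dominates that of $\mR^-$. So $|v_X|$ is proportional to $d_X$. The eigenspace is therefore a line, defined over $\QQ$, and it gives a character $\chi$ with $\chi(X)=\pm d_X$. Change signs so that $\chi(X)=d_X$. Then $\sum_ZM_{XY}^Zd_Z=\sum_ZN_{XY}^Zd_Z$, which forces $M=N$.
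\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in positive characteristic]
By \eqref{eq:partial} and Lemma~\ref{lem:signs}, $\partial$ is a ring homomorphism $\mR_q\to\Bbbk$ that is nonzero on every basis element. Like every homomorphism to $\Bbbk$, it is the reduction of a complex character. Each column of the table except the first contains a zero, so $\partial$ is the reduction of $\FPdim$. The numbers $q$, $n$ and $q-\epsilon$ are dimensions of basis elements. Hence $p\nmid D$, and in particular $p>2$. The global dimension of $\mC$ is $\sum_X\partial(X)\partial(X^*)=D\ne0$.

A fusion category of nonzero global dimension lifts to characteristic zero with the same fusion rules \cite[Theorem~9.16.1]{EGNO}. By \S\ref{sub:zero}, $q$ is a prime power and the lift is $\Rep(\PSL(2,q))$. Two such categories with equivalent lifts are equivalent \cite{Et}, so $\mC\simeq\Rep_\Bbbk(\PSL(2,q))$. Conversely, this category categorifies $\mR_q$ when $q$ is a prime power and $p\nmid D$.
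\end{proof}

\subsection{The fusion ring of dimension \texorpdfstring{$504$}{504}}
Let $\mF_{504}$ be the simple fusion ring of type $[1,7,7,7,7,8,9,9,9]$ displayed in \cite[\S1]{ABDP}. Its formal codegrees are $7,7,7,8,9,9,9,9,504$. It is not isomorphic to $\mR_8$, and differs from it only in coefficients whose three indices all have dimension $7$.

\begin{corollary}\label{cor:504}
The fusion ring $\mF_{504}$ has no complex categorification.
\end{corollary}
\begin{proof}
The element $y=1+\St-Q_1$ acts by the same matrix in $\mF_{504}$ and in $\mR_8$. Its nonzero eigenvalues $2-\zeta_7^k-\zeta_7^{-k}$, for $k=1,2,3$, are simple. The corresponding eigenvectors are characters of codegree $7$. So $\mF_{504}$ has an isolated torus of order $7$. By Theorem~\ref{thm:torus}, a categorification would be $\Rep(G)$ with $G$ simple of order $504$. Then $G\cong\PSL(2,8)$, whose character ring is $\mR_8$.
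\end{proof}

\subsection{The fusion rings of dimension \texorpdfstring{$1320$}{1320} and the classification}
We need an elementary remark. Let $\mC$ be as in \S\ref{sec:center}, nontrivial and without nontrivial invertible objects, and let $\chi\ne\FPdim$. The relation $\sum_X\chi(X)d_X=0$ shows that $\chi$ is nonzero on at least two nontrivial basis elements. Each nonzero $|\chi(X)|^2$ is a totally positive algebraic integer, so the average of its conjugates is at least $1$. Hence $f_\chi\ge3$. If $f_\chi=3$ and $\chi$ is real, then
\begin{equation}\label{eq:three}
 \sum_X\chi(X)X=1+X_1-X_2\qquad\text{for basis elements with }d_{X_2}=d_{X_1}+1 .
\end{equation}

\begin{proposition}\label{prop:1320}
No simple commutative fusion ring of type $[1,9,10,11,21,24]$ has a complex categorification.
\end{proposition}
\begin{proof}
Suppose that $\mC$ is one, so that $D=1320$. Write $X_d$ for the basis element of dimension $d$. All basis elements are self-dual, so all characters are real. The five numbers $D/f_\chi$ with $\chi\ne\FPdim$ are divisors of $1320$, at most $440$, with sum $1319$. Running through the divisors in decreasing order leaves three solutions:
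\[
 (440,330,264,165,120),\qquad(440,440,264,165,10),\qquad(440,440,264,120,55).
\]
In the first case the codegrees are $3,4,5,8,11$, and the element \eqref{eq:three} gives an isolated torus of order $3$. By Theorem~\ref{thm:torus}, $\mC$ is the representation category of a group. This is impossible, since $9\nmid1320$.

In the other cases there are two characters of codegree $3$. By \eqref{eq:three}, one of them, say $\chi$, corresponds to $y=1+X_{10}-X_{11}$. It is congruent to $\FPdim$ modulo $3$. So the lattice vector $v=I(y)$ satisfies $\ip vU=\chi(F(U))\equiv d_U\pmod3$ for every simple $U$ of the center. By \S\ref{sec:center},
\[
 \|v\|^2=9,\qquad\ip vL=3,\qquad\ip v\one=1,\qquad\dim v=0,\qquad\dim(tv)=1320 .
\]
The nontrivial summands of $L$ are two objects of dimension $440$, one of dimension $d\in\{10,55\}$, and two of dimension divisible by $3$. The congruences and the first three equations force the coordinates of $v$ at these objects to be $\{2,-1\}$, then $1$, then $0,0$.

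The part of $v$ supported on $L$ thus has squared norm $7$ and dimension $441+d$. The rest is $\pm U\pm U'$, where $d_U$ and $d_{U'}$ are prime to $3$ and so are at most $440$. Since $\dim v=0$, both signs are negative and $d_U+d_{U'}=441+d\le496$. But then $1320=\dim(tv)-\dim v\le2\cdot496$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
In case (2), \cite[Theorem~1.2]{LPRV} says that the Grothendieck ring is $\mR_q$ with $q\in\{4,7,9,11\}$. Theorem~\ref{thm:main} applies.

In case (1) we use the following results of \cite[\S1]{ABDP}. A \emph{Drinfeld ring} means here an integral fusion ring whose formal codegrees are integers dividing its dimension. The Grothendieck ring of $\mC$ is one.
\begin{itemize}
\item A non-pointed simple integral fusion category of rank at most $5$ is $\Rep(A_5)$. A $1$-Frobenius one of rank $6$ has Grothendieck ring $\mR_7$.
\item The only noncommutative Drinfeld ring of rank at most $6$ is $\ZZ S_3$.
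\item Exactly two simple Drinfeld rings of rank $6$ and dimension at most $200000$ are not character rings. Both have type $[1,9,10,11,21,24]$.
\end{itemize}
Character rings are $1$-Frobenius. By Theorem~\ref{thm:main} and Proposition~\ref{prop:1320}, it therefore suffices to show that $D\le200000$ in rank $6$.

Let $3\le f_1\le\dots\le f_5$ be the codegrees of the characters other than $\FPdim$. Put $r_j=1-\sum_{i\le j}1/f_i>0$, so that $f_{j+1}\le(6-j)/r_j$. Let $b=\operatorname{lcm}(f_1,\dots,f_4)$ and write $r_4=a/b$. The equation $r_4=1/f_5+1/D$ reads $(af_5-b)(aD-b)=b^2$. Hence
\[
 D\le(b+1)/r_4\le b(b+1).
\]
If $f_2=3$, then $4\le f_3\le12$ and $f_4\le9f_3/(f_3-3)$. So $b\le3f_3f_4\le432$ and $D\le187056$.

If $f_2\ge4$, then $r_2\ge5/12$ and $r_3\ge1/6$. So $f_1\le6$, $f_2\le7$, $f_3\le9$ and $f_4\le18$. When $f_4\le7$ we have $b\le420$ and $D\le176820$. When $f_4\ge8$ we have $r_4\ge1/24$ and $b\le6804$, so $D\le163320$.
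\end{proof}

\begin{thebibliography}{99}
\bibitem{ABDP} M.~A. Alekseyev, W.~Bruns, J.~Dong and S.~Palcoux, \emph{Classifying integral Grothendieck rings up to rank 5 and beyond}, arXiv:2507.07023.
\bibitem{BSW} R.~Brauer, M.~Suzuki and G.~E. Wall, \emph{A characterization of the one-dimensional unimodular projective groups over finite fields}, Illinois J. Math. 2 (1958), 718--745.
\bibitem{DMNO} A.~Davydov, M.~M\"uger, D.~Nikshych and V.~Ostrik, \emph{The Witt group of non-degenerate braided fusion categories}, J. Reine Angew. Math. 677 (2013), 135--177.
\bibitem{DS} A.~Dress and C.~Siebeneicher, \emph{The Burnside ring of the infinite cyclic group and its relations to the necklace algebra, $\lambda$-rings, and the universal ring of Witt vectors}, Adv. Math. 78 (1989), 1--41.
\bibitem{Et} P.~Etingof, \emph{On faithfulness of the lifting for Hopf algebras and fusion categories}, Algebra Number Theory 12 (2018), 551--569.
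\bibitem{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.
\bibitem{EGO} P.~Etingof, S.~Gelaki and V.~Ostrik, \emph{Classification of fusion categories of dimension $pq$}, Int. Math. Res. Not. (2004), no.~57, 3041--3056.
\bibitem{ENO04} P.~Etingof, D.~Nikshych and V.~Ostrik, \emph{An analogue of Radford's $S^4$ formula for finite tensor categories}, Int. Math. Res. Not. (2004), no.~54, 2915--2933.
\bibitem{ENO05} P.~Etingof, D.~Nikshych and V.~Ostrik, \emph{On fusion categories}, Ann. of Math. 162 (2005), 581--642.
\bibitem{ENO11} P.~Etingof, D.~Nikshych and V.~Ostrik, \emph{Weakly group-theoretical and solvable fusion categories}, Adv. Math. 226 (2011), 176--205.
\bibitem{FT} W.~Feit and J.~G. Thompson, \emph{Finite groups which contain a self-centralizing subgroup of order 3}, Nagoya Math. J. 21 (1962), 185--197.
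\bibitem{Gel} S.~Gelaki, \emph{Simple generators of fusion categories in arbitrary characteristic}, arXiv:2612.02911.
\bibitem{KLST} W.~Kimmerle, R.~Lyons, R.~Sandling and D.~N. Teague, \emph{Composition factors from the group ring and Artin's theorem on orders of simple groups}, Proc. London Math. Soc. 60 (1990), 89--122.
\bibitem{LPR} Z.~Liu, S.~Palcoux and Y.~Ren, \emph{Interpolated family of non group-like simple integral fusion rings of Lie type}, arXiv:2102.01663.
\bibitem{LPRV} Z.~Liu, S.~Palcoux, Y.~Ren and G.~Vercleyen, \emph{Triangular prism equations and categorification}, arXiv:2203.06522.
\bibitem{NS} S.-H. Ng and P.~Schauenburg, \emph{Congruence subgroups and generalized Frobenius--Schur indicators}, Comm. Math. Phys. 300 (2010), 1--46.
\bibitem{Os} V.~Ostrik, \emph{Pivotal fusion categories of rank 3}, Mosc. Math. J. 15 (2015), 373--396.
\end{thebibliography}

\end{document}
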